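# A short proof of a (3/2 + ε)-approximation for vertex-connectivity augmentation on the cycle

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gálvez, Sanhueza-Matamala and Soto gave a 1.8704-approximation for making a cycle 3-vertex-connected with the fewest chords from a given set. We give a short, self-contained proof of a stronger statement: ordinary local search with exchanges of bounded size achieves ratio 3/2 + ε.

## 1. Introduction

Let $C$ be a cycle on a set $V$ of $n\ge 4$ vertices. A *chord* is a pair of distinct vertices that are not adjacent in $C$. In *cycle vertex-connectivity augmentation* we are given a set $S$ of chords, called *links*, such that $C+S$ is 3-vertex-connected. A set $F\subseteq S$ is *feasible* if $C+F$ is 3-vertex-connected. The goal is to find a feasible set of minimum size. We denote this size by $\mathrm{opt}$.

### Previous results

Auletta, Dinitz, Nutov and Parente [1] gave a 2-approximation, which applies to every 2-connected graph and allows weights. Gálvez, Sanhueza-Matamala and Soto [2] proved that the problem on the cycle is APX-hard and admits a 1.8704-approximation. To my knowledge, theirs is the best known ratio and the only previous proof of a ratio below 2.

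More is known for edge-connectivity. Gálvez, Grandoni, Jabal Ameli and Sornat [3] obtained $3/2+\varepsilon$ on cycles. For general graphs, Cecchetto, Traub and Zenklusen [4] obtained 1.393, and Traub and Zenklusen [6] obtained $3/2+\varepsilon$ with weights. These results do not apply directly here, since a 3-edge-connected augmentation of a cycle need not be 3-vertex-connected.

### The result

Call a feasible set $F$ *$k$-locally optimal* if there is no feasible set $F'$ with $|F'|<|F|$ and $|F'\setminus F|\le k$.

**Theorem.** *Let $t\ge1$ be an integer. Every $3t$-locally optimal set $F$ satisfies*
$$|F|\le\Big(\frac32+\frac2t\Big)\,\mathrm{opt},$$
*and such a set can be found deterministically in time $n^{O(t)}$.*

Taking $t=6$ gives ratio $11/6<1.8704$, which proves the main theorem of [2]. Taking $t=\lceil 2/\varepsilon\rceil$ gives ratio $3/2+\varepsilon$ for any fixed $\varepsilon>0$. As in [2], the running time is a polynomial of large degree.

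### What is new and what is borrowed

The algorithm of [2] builds a partial solution with many components and then completes it. Its analysis uses a recursion over contracted "zone" instances and a structural study of critical sets for a utility function. It then derives a linear program from a ten-way classification of links, solves it and its dual, and integrates the resulting bound over a range of thresholds.

We need none of these steps. We keep a feasible solution throughout and use one new exchange argument (Lemma 3). Order a minimal solution so that each link reaches one or two new vertices. If we add a set $K$ of links that is connected under crossing, then we can delete all but three of the links whose only new vertex is covered by $K$. Applying this to small pieces of an optimal solution gives the theorem.

The crossing graph, Lemma 1(a), and the growth argument in Lemma 2 come from [2, Section 2] and are reproved here. The idea of making each link responsible for one or two objects, and dropping it when an added component covers them, is inspired by Traub and Zenklusen [5, 6]. The tree splitting in Lemma 4 is standard; Nutov [7] uses a version of it for connectivity augmentation. The proof below relies on no outside result.

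## 2. Connected sets of links

Deleting the ends of a chord from $C$ leaves two nonempty paths, the *sides* of the chord. A chord *splits* a set $X\subseteq V$ if $X$ meets both of its sides. It then also splits every superset of $X$.

Two chords *cross* if their four ends are distinct and alternate around $C$. Equivalently, one of them splits the pair of ends of the other.

Deleting at most one vertex, or two adjacent vertices, leaves $C$ connected. Hence

> $F$ is feasible if and only if every chord crosses some link of $F$.

For a set $K$ of links, let $V(K)$ be the set of their ends. The *crossing graph* of $K$ has the links of $K$ as nodes, with two links adjacent when they cross. We call $K$ *connected* if it is nonempty and its crossing graph is connected.

**Lemma 1.** *Let $K$ be a connected set of links.*

*(a) Every chord that splits $V(K)$ crosses a link of $K$. In particular, if $V(K)=V$, then $K$ is feasible.*

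*(b) Every three-element subset of $V(K)$ is split by a link of $K$.*

*Proof.* Let $X\subseteq V$ be a set of two or three vertices that no link of $K$ splits. The vertices of $X$ cut $C$ into $|X|$ *arcs*, where each arc includes its two end vertices. We claim that $V(K)$ lies in a single arc. First observe:

> (∗) If a link of $K$ has an end in the interior of an arc, then its other end also lies in that arc.

Indeed, otherwise the link would split the two end vertices of the arc.

Take any link of $K$. Both its ends lie in some arc $P$. This follows from (∗) if it has an end outside $X$, and otherwise from the fact that any two vertices of $X$ are the ends of an arc.

Whenever a link $f$ has both ends in $P$, one side of $f$ lies in the interior of $P$. So every link of $K$ that crosses $f$ has an end in the interior of $P$, and by (∗) it has both ends in $P$. Since $K$ is connected, $V(K)$ lies in $P$, as claimed.

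For (a), let $X$ be the ends of a chord that crosses no link of $K$. By the claim, $V(K)$ misses one side of this chord, so the chord does not split $V(K)$. The second sentence of (a) follows because every chord splits $V$.

For (b), note that when $|X|=3$, no arc contains all of $X$. So a three-element set that no link of $K$ splits cannot be contained in $V(K)$. ∎

**Lemma 2.** *Every inclusion-minimal feasible set $F$ satisfies $V(F)=V$ and has an ordering $e_1,\dots,e_m$ with the following properties, where $F_i=\{e_1,\dots,e_i\}$:*

*(i) every $F_i$ is connected;*

*(ii) for $i\ge2$, the link $e_i$ splits $V(F_{i-1})$ and has an end outside $V(F_{i-1})$.*

*Proof.* Choose $e_1\in F$ arbitrarily. Suppose that a connected set $F_{i-1}$ has been chosen and $V(F_{i-1})\ne V$.

Take a maximal path $P$ of $C$ that avoids $V(F_{i-1})$, and let $a,b\in V(F_{i-1})$ be the vertices just before and just after it. The path $C-P$ contains the two nonadjacent ends of $e_1$, so it has at least three vertices. Thus $ab$ is a chord, and $P$ is one of its sides.

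Since $F$ is feasible, some link $e_i\in F$ crosses $ab$. This link has an end in $P$ and splits $\{a,b\}\subseteq V(F_{i-1})$, so (ii) holds. By Lemma 1(a) it crosses a link of $F_{i-1}$, so $F_i$ is connected.

The process ends with a connected set $F_m\subseteq F$ such that $V(F_m)=V$. This set is feasible by Lemma 1(a), so $F_m=F$ by minimality. ∎

## 3. Analysis of a local optimum

Fix a $3t$-locally optimal set $F$. It is inclusion-minimal, so we may order it as in Lemma 2.

Say that $e_i$ *introduces* a vertex $v$ if $e_i$ is the first link in this order that has $v$ as an end. Every vertex is introduced by exactly one link, and every link introduces one or two vertices. Let
$$U=\{v\in V:\ \text{the link that introduces } v \text{ introduces no other vertex}\}.$$
Counting vertices gives $n=2|F|-|U|$, that is,
$$|F|=\frac{n+|U|}{2}.\tag{1}$$
It remains to bound $|U|$.

**Lemma 3 (exchange).** *If $K\subseteq S$ is connected and $|K|\le 3t$, then $|U\cap V(K)|\le |K|+3$.*

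*Proof.* List the vertices of $U\cap V(K)$ as $u_1,\dots,u_r$ in the order in which they are introduced. By the definition of $U$, they are introduced by distinct links. We may assume $r\ge4$.

Let $e_j$ be the link that introduces $u_3$, and let $R$ be the set of the $r-3$ links that introduce $u_4,\dots,u_r$. For $j\le i\le m$, put
$$G_i=K\cup(F_i\setminus R).$$
We show by induction on $i$ that $G_i$ is connected and $V(F_i)\subseteq V(G_i)$.

For $i=j$ we have $G_j=K\cup F_j$. By Lemma 1(b), some link of $K$ splits $\{u_1,u_2,u_3\}\subseteq V(F_j)$. By Lemma 1(a), this link crosses a link of $F_j$. Since $K$ and $F_j$ are both connected, so is their union.

For $i>j$ there are two cases.

- If $e_i\in R$, then $G_i=G_{i-1}$. The only vertex of $V(F_i)\setminus V(F_{i-1})$ lies in $V(K)\subseteq V(G_i)$.
- If $e_i\notin R$, then $G_i=G_{i-1}\cup\{e_i\}$. The link $e_i$ splits $V(F_{i-1})\subseteq V(G_{i-1})$, so it crosses a link of $G_{i-1}$ by Lemma 1(a).

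In both cases $G_i$ is connected and $V(F_i)\subseteq V(G_i)$.

Thus $G_m$ is connected and $V(G_m)=V$, so $G_m$ is feasible by Lemma 1(a). Also $|G_m\setminus F|\le|K|\le3t$. Local optimality now gives
$$|F|\le|G_m|\le|F|-(r-3)+|K|,$$
so $r\le|K|+3$. ∎

We extend this bound to large connected sets by cutting them into small ones.

**Lemma 4.** *If $T\subseteq S$ is connected and $|T|\ge t$, then $|U\cap V(T)|\le(1+4/t)\,|T|$.*

*Proof.* We use induction on $|T|$. If $|T|\le3t$, then Lemma 3 gives the bound $|T|+3\le(1+4/t)|T|$.

Otherwise, root a spanning tree of the crossing graph of $T$. Let $g$ be a deepest node with at least $t$ proper descendants; such a node exists because the root has that many. The subtree rooted at each child of $g$ has at most $t$ nodes. Collect these subtrees one at a time until their union $D$ has at least $t$ nodes. Then $t\le|D|<2t$.

The set $D\cup\{g\}$ is connected and has at most $2t$ links, so Lemma 3 gives
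$$|U\cap V(D)|\le|D|+4\le(1+4/t)\,|D|.$$
The set $T\setminus D$ is connected and has more than $t$ links, so induction gives
$$|U\cap V(T\setminus D)|\le(1+4/t)\,|T\setminus D|.$$
Adding the two inequalities proves the lemma. ∎

## 4. Proof of the theorem

**Approximation ratio.** Let $O$ be an optimal solution. If $|O|\le3t$, then local optimality gives $|F|\le|O|$. So assume $|O|>3t$.

Since $O$ is inclusion-minimal, Lemma 2 shows that $O$ is connected and $V(O)=V$. Hence $n\le2\,\mathrm{opt}$, and Lemma 4 with $T=O$ gives $|U|\le(1+4/t)\,\mathrm{opt}$. By (1),
$$|F|=\frac{n+|U|}{2}\le\frac{2+(1+4/t)}{2}\,\mathrm{opt}=\Big(\frac32+\frac2t\Big)\,\mathrm{opt}.$$

**Algorithm.** Start with $F=S$. While there are sets $A\subseteq S\setminus F$ and $B\subseteq F$ such that
$$|A|\le3t,\qquad |B|=|A|+1,\qquad (F\setminus B)\cup A\ \text{ is feasible},$$
replace $F$ by $(F\setminus B)\cup A$.

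Each iteration decreases $|F|$, so there are at most $|S|\le n^2$ iterations. Each one examines $n^{O(t)}$ pairs $(A,B)$, and feasibility is tested in polynomial time by checking that every chord is crossed. The total time is $n^{O(t)}$.

The final set $F$ is $3t$-locally optimal. Indeed, suppose that $F'$ is feasible with $|F'|<|F|$ and $|F'\setminus F|\le3t$. Take $A=F'\setminus F$, and let $B$ consist of any $|A|+1$ links of $F\setminus F'$. Then $(F\setminus B)\cup A$ contains $F'$ and is therefore feasible, so the algorithm would not have stopped. ∎
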